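\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Parasemifields finitely generated as semirings]{Non-commutative parasemifields and lattice-ordered groups finitely generated as semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 06F15, 12K10; Secondary 06F20, 16Y60, 20F16}

\keywords{Lattice-ordered group, parasemifield, semiring, finitely generated, Hirsch length, subshift}

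\begin{abstract}
Kala described the abelian lattice-ordered groups that are finitely generated as semirings by means of rooted forests. We correct this classification and extend it to parasemifields that are assumed neither commutative nor additively idempotent. If the generators generate a group of finite Hirsch length, then the parasemifield is an $\ell$-group built from finitely many subgroups of $\R$ by direct products and lexicographic extensions (Theorem \ref{classify}).

Without a hypothesis on the group the classification fails: it is valid in a soluble variety of groups exactly when the variety does not contain all metabelian groups. In particular, there is a metabelian parasemifield, finitely generated as a semiring, that is not additively idempotent. In the commutative case we also determine the exact number of semiring generators, which was left open by Kala and \v S\'\i ma.
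\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A parasemifield is a semiring whose multiplication is a group operation. Those with idempotent addition are the same thing as lattice-ordered groups ($\ell$-groups), the sum being the join. Parasemifields are also the main ingredient in the description of ideal-simple commutative semirings by El Bashir, Hurt, Jan\v ca\v r\'\i k and Kepka \cite{BHJK}. As a field that is finitely generated as a ring is finite, one expects that finite generation as a semiring, that is, without the use of inverses, restricts a parasemifield severely.

For abelian $\ell$-groups this was studied by Kala \cite{K}, using the stellar sequences of Busaniche, Cabrer and Mundici \cite{BCM}. His main theorem \cite[Theorem 4.1]{K} asserts that such an $\ell$-group is finitely generated as a semiring only if it is obtained by placing a copy of $\Z$ at each vertex of a finite rooted forest and ordering the product lexicographically along the branches. Kala and Korbel\'a\v r \cite{KK} deduced from it the conjecture of \cite{BHJK}, \cite{JKK} that a commutative parasemifield, finitely generated as a semiring, is additively idempotent.

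The statement in \cite{K} needs a correction. The ordered group $\Z+\Z\sqrt2\subset\R$ is generated as a semiring by $\pm1,\pm\sqrt2$. It is archimedean and not cyclic, whereas the only totally ordered groups on the list are the lexicographic powers of $\Z$. (In the last step of the proof, the values of a germ at a point are taken to form a copy of $\Z$, which is not so at an irrational point.) We shall see that it suffices to allow all non-zero finitely generated subgroups of $\R$ at the vertices. The argument of \cite{KK} uses the uncorrected list, and our proofs rely on neither paper.

\medskip

Our main aim is to remove commutativity, one of the directions suggested in the introduction of \cite{K}. The $\ell$-groups given by forests are those with finitely many convex $\ell$-subgroups (Proposition \ref{forest}), so the problem may be put as follows.

\begin{question}\label{question}
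Let $S$ be a parasemifield, not necessarily commutative, that is finitely generated as a semiring. Is $S$ additively idempotent? If so, is it given by a finite forest? Is it finitely generated as a group?
\end{question}

Let $H$ be the group generated by a finite set of semiring generators. Theorem \ref{classify} answers the first two questions positively when $H$ has finite Hirsch length, and all three when $H$ is virtually polycyclic, for instance when $S$ is nilpotent. It also says exactly which $\ell$-groups occur. The proof rests on a criterion valid in all $\ell$-groups (Proposition \ref{criterion}) and uses no simplicial geometry. In the abelian case it is thus the direct proof of finite generation as a group that is asked for at the end of \cite{K}.

In general, all three answers are negative, already for metabelian groups. Theorem \ref{nonidem} gives a metabelian example that is not additively idempotent. Theorem \ref{subshift} shows that a classification of the metabelian $\ell$-groups finitely generated as semirings would include one of all subshifts up to conjugacy, which is a universal countable Borel equivalence relation \cite{Cl}. Together these results settle Question \ref{question} in every soluble variety of groups (Corollary \ref{varieties}).

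We also make the commutative classification quantitative. Kala and \v S\'\i ma \cite{KS} proved that the $\ell$-group of a forest of depth $l$, with $\Z$ at each vertex, needs between $l+1$ and $3l$ semiring generators, and left the exact number open. It is always $l+1$ or $l+2$. Theorem \ref{generators} gives the formula for arbitrary labels, and so classifies the $m$-generated commutative parasemifields for each $m$.

\medskip

Section \ref{sec:2} collects facts on $\ell$-groups and Hirsch length. In Section \ref{sec:3} we prove additive idempotence, and in Section \ref{sec:4} the classification. Section \ref{sec:5} counts generators, and Section \ref{sec:6} contains the counterexamples.

\section{$\ell$-groups and prime subgroups}\label{sec:2}

An \emph{$\ell$-group} is a group $G$ with a lattice order preserved by left and right multiplication. We put $|g|=g\vee g^{-1}$ and write $\LL(G)$ for the set of convex $\ell$-subgroups of $G$. It is closed under intersections and directed unions. Its least member containing $a$ is
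\[
G(a)=\{g\in G\mid |g|\leq|a|^n\text{ for some }n\in\N\},
\]
and members of this form are called \emph{principal}. Here $\N=\{1,2,\dots\}$, and $\N_0=\N\cup\{0\}$. We need the following standard facts.

\begin{proposition}[\cite{AF}, \cite{D}]\label{standard}
Let $G$ be an $\ell$-group.

a) $\LL(G)$ is a distributive lattice, in which $G(a)\vee G(b)=G(|a|\vee|b|)$ and $G(a)\cap G(b)=G(|a|\wedge|b|)$. If $A\cap B=1$ and $A\vee B=G$, then $G=A\times B$ as an $\ell$-group and $\LL(G)=\LL(A)\times\LL(B)$.

b) For $P\in\LL(G)$ the cosets $Pg$ form a lattice, and $g\mapsto Pg$ is a lattice homomorphism. The following are equivalent: this lattice is a chain; the members of $\LL(G)$ containing $P$ form a chain; $P$ is not the intersection of two larger members of $\LL(G)$; if $A,B\in\LL(G)$ and $A\cap B\subset P$, then $A\subset P$ or $B\subset P$. Such $P$ is called \emph{prime} (we allow $P=G$).

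c) Every member of $\LL(G)$ is an intersection of primes, and every prime contains a minimal prime.

d) (H\"older) If $\LL(G)=\{1,G\}$, then $G$ is isomorphic to an ordered subgroup of $\R$. Every order isomorphism between subgroups of $\R$ is multiplication by a positive number.

e) The $\ell$-subgroup generated by a subgroup $H$ is the sublattice generated by $H$.
\end{proposition}

The next lemma is modelled on Cohen's theorem that a commutative ring with finitely generated prime ideals is noetherian.

\begin{lemma}\label{cohen}
If all primes of $G$ are principal and all chains of primes are finite, then $\LL(G)$ is finite.
\end{lemma}

\begin{proof}
If $\LL(G)$ has a non-principal member, then by Zorn's lemma it has a maximal one, $C$. As $C$ is not prime, it is the intersection of two larger members. These are principal, and hence so is $C$ by Proposition \ref{standard} a), a contradiction.

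Thus all members are principal, and $\LL(G)$ satisfies the ascending chain condition. Hence every member is a finite intersection of primes; write $1=P_1\cap\dots\cap P_k$. Every prime contains some $P_i$, and the primes containing $P_i$ form a chain. So there are finitely many primes, and we conclude by Proposition \ref{standard} c).
\end{proof}

A group $K$ has \emph{finite Hirsch length} if it has a series $1=K_0\lhd K_1\lhd\dots\lhd K_n=K$ in which each factor is periodic or infinite cyclic. The number $h(K)$ of infinite cyclic factors does not depend on the series. This class of groups is closed under subgroups, quotients and extensions, and $h$ does not increase on passing to a \emph{section}, i.e., a quotient of a subgroup. The class contains the virtually polycyclic groups and the soluble groups of finite rank. For a torsion-free abelian group, $h$ is the usual rank.

A subgroup $L$ of $K$ is \emph{isolated} if $g^n\in L$ with $g\in K$, $n\in\N$ implies $g\in L$. A prime $P$ of an $\ell$-group is isolated, as $Pg>P$ gives $Pg^n>P$ and $Pg<P$ gives $Pg^n<P$. Hence all convex $\ell$-subgroups are isolated.

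\begin{lemma}\label{isolated}
If $K$ has finite Hirsch length and $L$ is a proper isolated subgroup, then $h(L)<h(K)$.
\end{lemma}

\begin{proof}
The factors of the series $(L\cap K_j)$ embed in those of $(K_j)$. Let $i$ be the largest index with $K_i\subset L$. Then $(L\cap K_{i+1})/K_i$ is a proper isolated subgroup of $K_{i+1}/K_i$. So the latter group is infinite cyclic and the former is trivial.
\end{proof}

\section{Additive idempotence}\label{sec:3}

A \emph{semiring} is a non-empty set with an associative and commutative addition and an associative multiplication that distributes over addition on both sides. It is a \emph{parasemifield} if it is a (possibly trivial) group under multiplication. It is \emph{additively idempotent} if $a+a=a$ for all $a$. The formulas $a\vee b=a+b$ and $a\wedge b=(a^{-1}+b^{-1})^{-1}$ identify additively idempotent parasemifields with $\ell$-groups \cite{WW}.

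We say that a subgroup $H$ of a parasemifield $S$ \emph{spans} $S$ if every element of $S$ is a finite sum of elements of $H$. Clearly $S$ is finitely generated as a semiring if and only if it is spanned by a finitely generated subgroup.

Write $a\leq b$ if $a=b$ or $a+c=b$ for some $c\in S$. This preorder is compatible with both operations. We denote a positive rational number and its natural image in the centre of $S$ by the same symbol. As in \cite{JKK}, \cite{K}, we consider the subsemiring
\[
Q=\{s\in S\mid s\leq n\text{ for some }n\in\N\}.
\]
It contains the positive rationals and all summands of its own elements.

\begin{lemma}[cf.\ \cite{Go}, Proposition 20.37]\label{order}
If $n+1\leq n$ in $S$ for some $n\in\N$, then $S$ is additively idempotent.
\end{lemma}

\begin{proof}
By induction $n+k\leq n$ for all $k$, so $2n\leq n$ and $2\leq1$. Either $2=1$, or $2+c=1$ for some $c$. In the second case, adding $c$ gives $2(1+c)=1+c$, and again $2=1$.
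\end{proof}

The next proof uses the classical argument that extreme states are multiplicative, see Kadison \cite{Kad}. For commutative semirings, the statement is a case of Strassen's spectral theorem \cite{St}.

\begin{proposition}\label{state}
If $S$ is not additively idempotent, then there is a semiring homomorphism $\varphi:Q\to\R_{\geq0}$ with $\varphi(1)=1$.
\end{proposition}

\begin{proof}
Call an additive map $\varphi:Q\to\R_{\geq0}$ with $\varphi(1)=1$ a \emph{state}. We first show that states exist.

The Grothendieck group $V$ of the semigroup $Q(+)$ is a vector space over $\Q$. Let $e$ be the image of $1$, and let $V_+$ consist of $0$ and the image of $Q$. If $-e\in V_+$, then $c+1\leq c$ for some $c\in Q$. Choosing $n$ with $c\leq n$, we get $n+1\leq c+n+1\leq c\leq n$, contrary to Lemma \ref{order}. So $-e\notin V_+$. For every $v\in V$ there is $n$ with $ne\pm v\in V_+$. Hence
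\[
\mu(v)=\inf\{q\in\Q\mid qe-v\in V_+\}
\]
is finite, and $\mu$ is sublinear. The Hahn--Banach theorem gives a $\Q$-linear map $V\to\R$ bounded above by $\mu$. Since $\mu(e)\leq1$, $\mu(-e)\leq-1$ and $\mu\leq0$ on $-V_+$, this map induces a state.

States are monotone, so they form a compact convex subset of $\R^Q$. By the Krein--Milman theorem there is an extreme state $\varphi$. We claim that $\varphi(as)=\varphi(a)\varphi(s)$ for $a,s\in Q$. If $\varphi(a)=0$, this follows from $as\leq na$ for large $n$. Otherwise, after dividing $a$ by a large integer, we may assume that $0<\varphi(a)<1$ and $a+b=1$ with $b\in Q$. Then $\varphi$ is a proper convex combination of the states $s\mapsto\varphi(as)/\varphi(a)$ and $s\mapsto\varphi(bs)/\varphi(b)$, and so it equals the first of them.
\end{proof}

The main result of this section needs no finite generation.

\begin{theorem}\label{idempotent}
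Let $S$ be a parasemifield spanned by a subgroup $H$ all of whose torsion-free abelian sections have finite rank. Then $S$ is additively idempotent.
\end{theorem}

\begin{proof}
Suppose not. Take $\varphi$ from Proposition \ref{state} and consider the monoid $D=\{s\in Q\mid\varphi(s)>0\}$. For $a,b\in D$ put
\[
a'=(a+b)^{-1}a,\qquad b'=(a+b)^{-1}b.
\]
As $a'+b'=1$, both lie in $Q$. From $\varphi(a)=\varphi(a+b)\varphi(a')$ we get $a'\in D$, and likewise $b'\in D$. Moreover
\[
ab'=(a^{-1}+b^{-1})^{-1}=ba'.
\]
Thus $D$ satisfies the Ore condition. Therefore $DD^{-1}$ is a subgroup of $S$, and $\psi(ab^{-1})=\varphi(a)/\varphi(b)$ is a well-defined group homomorphism $DD^{-1}\to\R_{>0}$. The group $\Gamma=\psi(H\cap DD^{-1})$ is a torsion-free abelian section of $H$, so it has finite rank. Choose a finitely generated subgroup $\Gamma_0$ with $\Gamma/\Gamma_0$ periodic. Let $R_0\subset R$ be the subrings of $\R$ generated by $\Gamma_0$ and $\Gamma$. Then $R$ is integral over $R_0$.

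Let $p$ be a prime number and write $1/p=h_1+\dots+h_k$ in $S$ with $h_i\in H$. All $h_i$ lie in $Q$, and $\varphi(h_i)\in\Gamma\cup\{0\}$. Applying $\varphi$ gives $1/p\in R$. If we multiply an equation of integral dependence of degree $n$ for $1/p$ by $p^{n-1}$, we get $1/p\in R_0$. So all prime numbers are invertible in the non-zero finitely generated commutative ring $R_0$. This is impossible, since its residue fields are finite.
\end{proof}

\section{The classification}\label{sec:4}

We can now state the main theorem. Its terminology is explained in Definitions \ref{deftype} and \ref{defGF}.

\begin{theorem}\label{classify}
Let $S$ be a parasemifield generated as a semiring by a finite set, and let $H$ be the group generated by this set.

a) $H$ has finite Hirsch length if and only if $S$ is additively idempotent and is an $\ell$-group of type $F$ for a forest $F$ with labels of finite rank. An $\ell$-group of such a type is finitely generated as a semiring if and only if it is finitely generated as an $\ell$-group.

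b) $H$ is virtually polycyclic if and only if $S$ is additively idempotent and is an $\ell$-group of type $F$ for a forest $F$ with finitely generated labels. Every $\ell$-group of such a type is polycyclic, and hence finitely generated as a semiring.

c) $S$ is commutative if and only if $S\simeq G(F)$ for a forest $F$ with finitely generated labels.

In all cases $S$ determines the labelled forest $F$ up to isomorphism.
\end{theorem}

A \emph{labelled forest} $F$ is a finite, possibly empty, disjoint union of finite rooted trees, with a non-zero subgroup $A_v\subset\R$, the \emph{label}, attached to each vertex $v$. An isomorphism of labelled forests is an isomorphism of rooted forests under which corresponding labels are positive real multiples of each other.

Let $N$ be an $\ell$-group and $A\subset\R$ a non-zero subgroup. Consider any group extension
\[
1\to N\to G\xrightarrow{\ \chi\ }A\to 0
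\]
in which conjugation by $G$ preserves the order of $N$. Declare $g\geq1$ if either $\chi(g)>0$, or $g\in N$ and $g\geq1$ in $N$. This makes $G$ an $\ell$-group, called a \emph{lexicographic extension} of $N$ by $A$. As $G(g)=G$ for $g\notin N$, we have
\begin{equation}\label{lex}
\LL(G)=\LL(N)\cup\{G\}.
\end{equation}

\begin{definition}\label{deftype}
The $\ell$-groups \emph{of type $F$} are defined recursively. For empty $F$ there is only the trivial group. If $F$ consists of trees $T_1,\dots,T_k$ with $k\geq2$, they are the products $G_1\times\dots\times G_k$ with $G_i$ of type $T_i$. If $F$ is a tree with root $v$, they are the lexicographic extensions by $A_v$ of the $\ell$-groups of type $F-v$, where the roots of $F-v$ are the children of $v$.
\end{definition}

\begin{definition}\label{defGF}
Let $G(F)$ be the additive group $\prod_{v\in F}A_v$, where $g\geq0$ means that on each path from a root to a leaf the first non-zero coordinate of $g$, if there is one, is positive.
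\end{definition}

Thus $G(F)$ is the $\ell$-group of type $F$ in which all the extensions are direct products of groups. When all labels are $\Z$, these are the $\ell$-groups of \cite{K}. In the non-commutative case the group extensions are a necessary part of the data. For example, both $\Z^3$ and the integer Heisenberg group have a total order whose type is a path with three labels $\Z$.

We begin the proof by describing the spanning subgroups of an arbitrary $\ell$-group.

\begin{proposition}\label{criterion}
A subgroup $H$ spans an $\ell$-group $G$ if and only if for every prime $P$

(i) $G=PH$, and

(ii) for each $p\in P$ there is $h\in H\cap P$ with $h\leq p$.

\noindent It is enough to check these conditions for minimal primes.
\end{proposition}

\begin{proof}
Let $g=h_1\vee\dots\vee h_k$ with $h_i\in H$. The cosets of $P$ form a chain, so $Pg=Ph_i$ for some $i$. Since also $h_i\leq g$, both conditions are necessary.

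Assume that they hold for minimal primes, and fix $g\in G$. Let $Y$ be the set of all $gy^{-1}$, where $y\leq g$ is a finite join of elements of $H$. The elements of $Y$ are $\geq1$, and $Y$ is closed under $\wedge$. Given a minimal prime $P$, write $g=ph$ by (i) and choose $h'\in H\cap P$ with $h'\leq p$. Then $h'h\leq g$ and $g(h'h)^{-1}\in P$. So $Y$ meets every minimal prime, and hence every prime.

If $1\notin Y$, take $C\in\LL(G)$ maximal among the members disjoint from $Y$. Any two larger members contain elements $y_1,y_2\in Y$, and then their intersection contains $y_1\wedge y_2\in Y$. So $C$ is prime, a contradiction. Hence $1\in Y$, which means that $g$ is a finite join of elements of $H$.
\end{proof}

\begin{proposition}\label{finite}
If an $\ell$-group $G$ is spanned by a subgroup $H$ of finite Hirsch length, then $\LL(G)$ is finite.
\end{proposition}

\begin{proof}
Let $P$ be a prime. By condition (ii), applied to $p$ and $p^{-1}$, each $p\in P$ lies between two elements of $H\cap P$. So $P$ is the least member of $\LL(G)$ containing $H\cap P$.

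If $P\subsetneq P'$ are primes, then $H\cap P$ is therefore a proper isolated subgroup of $H\cap P'$. By Lemma \ref{isolated}, a chain of primes has at most $h(H)+1$ members.

Next, given a prime $P$, choose a principal $C\subset P$ with $h(H\cap C)$ as large as possible. For $g\in H\cap P$ the subgroup $C'=C\vee G(g)\subset P$ is principal, and $H\cap C$ is isolated in $H\cap C'$. By Lemma \ref{isolated} the two groups are equal, so $g\in C$. Hence $H\cap P\subset C$, and $P=C$ is principal. Now apply Lemma \ref{cohen}.
\end{proof}

The next proposition is essentially a special case of Conrad's structure theorem for $\ell$-groups with a finite basis \cite{Co}. We include the short proof.

\begin{proposition}\label{forest}
For an $\ell$-group $G$, the lattice $\LL(G)$ is finite if and only if $G$ is of type $F$ for some labelled forest $F$. This forest is unique up to isomorphism. For each vertex $v$ there are a prime $P$ and a subgroup $P^*$ of $G$ with $P\lhd P^*$ and $P^*/P\simeq A_v$.
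\end{proposition}

\begin{proof}
If $G$ is of type $F$, then $\LL(G)$ is finite by \eqref{lex} and Proposition \ref{standard} a). For the converse we use induction on $|\LL(G)|$. Let $G\neq1$ and let $M_1,\dots,M_k$ be the maximal proper members of $\LL(G)$. They are prime, and each proper prime lies in exactly one of them.

Suppose that $k\geq2$. Let $A$ be the intersection of the primes $P\subset M_1$ and $B$ the intersection of the remaining proper primes $P'$. Then $A\cap B=1$. No $M_i$ contains both $P$ and $P'$, so always $P\vee P'=G$, and distributivity gives $A\vee B=G$. Thus $G=A\times B$ with both factors proper, and induction applies.

Suppose that $k=1$. Then $M_1$ is normal, and by H\"older's theorem it is the kernel of an $\ell$-homomorphism $\chi:G\to\R$. Let $\chi(g)>0$ and put $g_+=g\vee1$, $g_-=g^{-1}\vee1$. As $g_+\notin M_1$, we have $G(g_+)=G$. Since $g_+\wedge g_-=1$, we get $G(g_-)=G(g_+)\cap G(g_-)=1$, i.e., $g\geq1$. So $G$ is a lexicographic extension of $M_1$ by $\chi(G)$, and induction applies again.

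If the type is a tree, then by \eqref{lex} $G$ is directly indecomposable and $N$ is its largest proper convex $\ell$-subgroup. So $G$ determines $N$ and, up to a positive factor, the label of the root. For a general type, the factors $G_i$ are exactly the minimal non-trivial direct factors of $G$. Uniqueness follows by induction.

The last claim is also proved by induction. For the root of a tree take $P=N$ and $P^*=G$. A prime of $N$ remains prime in a lexicographic extension, by \eqref{lex}. In a product, multiply $P$ and $P^*$ by the other factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
The group $H$ spans $S$. Assume that it has finite Hirsch length. By Theorem \ref{idempotent}, $S$ is an $\ell$-group. By Propositions \ref{finite} and \ref{forest}, it is of type $F$ for a unique $F$. For a vertex $v$ take $P\lhd P^*$ as in Proposition \ref{forest}. From $S=PH$ we get $P^*=P(H\cap P^*)$, so $A_v$ is a section of $H$. Hence $A_v$ has finite rank, and it is finitely generated if $H$ is virtually polycyclic. If $S$ is commutative, the labels are thus free abelian, all the extensions split, and $S\simeq G(F)$.

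Conversely, an $\ell$-group of type $F$ has a finite subnormal series whose factors are the labels. So it has finite Hirsch length if the labels have finite rank, and it is polycyclic if they are finitely generated. Both properties pass to subgroups.

Finally, let $G$ be of type $F$ and generated as an $\ell$-group by a finite set $X$. As $\LL(G)$ is finite, each prime has the form $P=G(u_P)$ with $u_P\geq1$. Let $H'$ be the group generated by $X$ and the finitely many $u_P$. Then $PH'$ is a sublattice containing $H'$, so $PH'=G$ by Proposition \ref{standard} e). Also each $p\in P$ satisfies $p\geq u_P^{-n}$ for some $n$. By Proposition \ref{criterion}, $H'$ spans $G$, so $G$ is finitely generated as a semiring. The opposite implication is trivial.
\end{proof}

\begin{corollary}
If a parasemifield is finitely generated as a semiring and its multiplicative group is locally virtually polycyclic (for example, abelian or locally nilpotent), then it is additively idempotent and finitely generated as a group.
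\end{corollary}

\section{The number of generators}\label{sec:5}

In this section $F$ is a non-empty forest with finitely generated labels, and $G(F)$ is written additively. Add an auxiliary unlabelled vertex $o$ whose children are the roots. Put $d(o)=0$. For $v\in F$ let $d(v)$ be the sum of the ranks of the labels on the path from the root to $v$, including both ends.

\begin{theorem}\label{generators}
The least number of semiring generators of $G(F)$ is
\[
\max_{v\in F\cup\{o\}}\bigl(d(v)+\varepsilon(v)\bigr),
\]
where $\varepsilon(v)=3$ if $v$ has at least three children, and $\varepsilon(v)=1$ otherwise.
\end{theorem}

If all labels are $\Z$, then $d(v)$ is the depth of $v$. For a forest of depth $l$ the number is then $l+2$ if some $v\in F\cup\{o\}$ of depth $l-1$ has at least three children, and $l+1$ otherwise. Paths and forests of depth $1$ were settled in \cite{KS}, from where we take the use of a parabola in the next lemma.

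\begin{lemma}\label{forms}
Let $\Lambda$ be a free abelian group of rank $n$ and $U\subset\Lambda\otimes\R$ a non-empty open cone. Let $A_1,\dots,A_k$ be non-zero finitely generated subgroups of $\R$ of rank less than $n$, where $k\geq1$, and assume that $n\geq3$ if $k\geq3$. Then there are points $a_i\in U\cap\Lambda$ and surjective homomorphisms $\chi_i:\Lambda\to A_i$ such that $\chi_i(a_i)=0$ and $\chi_i(a_j)<0$ for $j\neq i$.
\end{lemma}

\begin{proof}
We first find non-zero points $a_i$ and non-zero rational linear forms $f_i$ with the required signs. If $k\leq2$, take linearly independent $a_1,a_2\in U\cap\Lambda$ and forms with $f_i(a_i)=0$, $f_i(a_{3-i})=-1$. If $k\geq3$, take linearly independent $b_1,b_2,b_3\in\Lambda$ with $b_1\in U$. For a large integer $M$, the points $a_j=Mb_1+jb_2+j^2b_3$ lie in $U$. A form $f_i$ with values $-i^2/M$, $2i$, $-1$ at $b_1,b_2,b_3$ satisfies $f_i(a_j)=-(i-j)^2$.

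Fix $i$ and rescale $f_i$ by a positive factor so that $f_i(\Lambda)=\Z$. The forms vanishing at $a_i$ make up a direct summand of $\operatorname{Hom}(\Lambda,\Z)$, and it has a basis $g_1=f_i,g_2,\dots,g_{n-1}$. Let $\alpha_1,\dots,\alpha_r$ be a basis of $A_i$ consisting of positive numbers, so that $r\leq n-1$. For $N\in\N$ put
\[
\chi_i=\alpha_1g_1+\sum_{s=2}^r\alpha_s(g_s+Ng_1).
\]
The forms $g_1$, $g_s+Ng_1$ are part of a basis of $\operatorname{Hom}(\Lambda,\Z)$, so $\chi_i(\Lambda)=A_i$. Clearly $\chi_i(a_i)=0$, and for large $N$ we have $\chi_i(a_j)<0$ for all $j\neq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generators}]
For $v\in F$ let $\rho_v$ be the projection of $G(F)$ to the coordinates on the path to $v$. It is an $\ell$-homomorphism onto a lexicographically ordered free abelian group of rank $d(v)$. We have $g\leq g'$ if and only if $\rho_v(g)\leq\rho_v(g')$ for all leaves $v$. An $m$-tuple in $G(F)$ is the same as a homomorphism $\pi=(\pi_v):\Z^m\to G(F)$. The semiring it generates consists of the finite joins of elements $\pi(a)$ with $0\neq a\in\N_0^m$.

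\medskip
{\it 1. The lower bound}

Suppose that the tuple generates $G(F)$. Since the image of $\rho_v$ is totally ordered, for all $g\in G(F)$ and $v\in F$ there is $a\in\N_0^m$ with
\begin{equation}\label{touch}
\pi(a)\leq g,\qquad\rho_v\pi(a)=\rho_v(g).
\end{equation}
So $\rho_v\pi$ is surjective already on $\N_0^m$. In particular it is not injective on $\Z^m$, and its kernel $\Lambda_v$ has rank $m-d(v)\geq1$. Put $\Lambda_o=\Z^m$.

Let $p\in F\cup\{o\}$ have distinct children $v_1,v_2,v_3$. For each $i$ apply \eqref{touch} to $v_i$ and to an element $g$ that is negative at the two vertices $v_j$, $j\neq i$, and zero elsewhere. This gives $a_i\in\Lambda_p$ with $\pi_{v_i}(a_i)=0$ and $\pi_{v_j}(a_i)<0$ for $j\neq i$. A $3\times3$ matrix with zero diagonal and negative entries elsewhere has negative determinant. So $a_1,a_2,a_3$ are linearly independent, and $m-d(p)\geq3$.

\medskip
{\it 2. The upper bound}

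Let $m$ be the maximum in the theorem. Starting from $\Lambda_o=\Z^m$ and $U_o=\R_{>0}^m$, we construct for each vertex $v$ a direct summand $\Lambda_v\subset\Z^m$ of rank $m-d(v)$ and a non-empty open cone $U_v\subset\Lambda_v\otimes\R$.

Suppose this is done for a vertex $p$ with children $v_1,\dots,v_k$. By the choice of $m$, Lemma \ref{forms} applies to $\Lambda_p$, $U_p$ and the labels $A_{v_i}$. Put $\Lambda_{v_i}=\ker\chi_i$, $a_{v_i}=a_i$ and, extending the $\chi_j$ linearly over $\R$,
\[
U_{v_i}=\{a\in U_p\cap(\Lambda_{v_i}\otimes\R)\mid\chi_j(a)<0\text{ for all }j\neq i\}.
\]
This cone contains $a_{v_i}$. Extend $\chi_i$ in any way to a homomorphism $\pi_{v_i}:\Z^m\to A_{v_i}$.

We have now defined $\pi$. Each $\rho_v\pi$ is surjective, because the coordinates along the path can be adjusted one after another. Let $g\in G(F)$ and let $v$ be a leaf. Choose $b\in\Z^m$ with $\rho_v\pi(b)=\rho_v(g)$ and put $c_v=b+Na_v$ with $N$ large. Then $c_v\in\N^m$ and $\rho_v\pi(c_v)=\rho_v(g)$.

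For any other leaf $v'$, let $w$ be the first vertex on the path to $v'$ that is not on the path to $v$. It has a sibling $u$ on the path to $v$, and $a_v\in U_u$ gives $\pi_w(a_v)<0$. So $\pi(c_v)$ agrees with $g$ before $w$ and, as $N$ is large, is smaller than $g$ at $w$. Hence $\rho_{v'}\pi(c_v)<\rho_{v'}(g)$. It follows that $g$ is the join of the elements $\pi(c_v)$ over all leaves $v$.
\end{proof}

\section{Limits of the classification}\label{sec:6}

We first show that in Theorem \ref{classify} a), unlike in b), $S$ need not be finitely generated as a group.

\begin{example}
Let $E$ be the finitely generated group of matrices
\[
\begin{pmatrix}1&a&c\\0&2^k&b\\0&0&1\end{pmatrix},\qquad k\in\Z,\quad a,b,c\in\Z[1/2].
\]
Order it totally by calling a matrix positive if $(k,a,b,c)$ is lexicographically positive. The subgroup $Z\simeq\Z[1/2]$ given by $k=a=b=0$ is central and convex. So $G=\{(x,y)\in E\times E\mid xZ=yZ\}$ is an $\ell$-group. Its type is a path of three vertices followed by two sibling leaves, with all labels of rank one. Fix $1<z\in Z$. For $1<z'\in Z$ and large $n$ we have $(1,z')=(z',z')\wedge(1,z^n)$. Thus $G$ is generated as an $\ell$-group by the diagonal and $(1,z)$, and by Theorem \ref{classify} it is finitely generated as a semiring. But the group $G\simeq E\times\Z[1/2]$ is not finitely generated.
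\end{example}

The remaining examples come from one construction. Let $K$ be a commutative parasemifield with an automorphism $\sigma$. Form the metabelian group $K\rtimes\Z$ of elements $at^n$, where $tat^{-1}=\sigma(a)$. Define a commutative addition by
\[
at^n+bt^n=(a+b)t^n,\qquad at^n+bt^m=at^n\quad\text{for }n>m.
\]
This gives a parasemifield containing $K$. If $K$ is generated as a semiring by the $\langle\sigma\rangle$-orbits of finitely many elements, then these elements and $t,t^{-1}$ generate $K\rtimes\Z$ as a semiring.

Let $\Omega\subset\Sigma^{\Z}$ be a \emph{subshift}, i.e., a non-empty closed set of sequences over a finite alphabet $\Sigma$ that is mapped onto itself by the shift. The continuous functions $\Omega\to\Z$ form an abelian $\ell$-group $C(\Omega,\Z)$, on which the shift induces an automorphism $\sigma$. Put $G_\Omega=C(\Omega,\Z)\rtimes\Z$.

\begin{theorem}\label{subshift}
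a) The metabelian $\ell$-group $G_\Omega$ is finitely generated as a semiring.

b) $G_\Omega\simeq G_{\Omega'}$ if and only if $\Omega$ and $\Omega'$ are topologically conjugate.

c) For $\Omega=\{0,1\}^{\Z}$, the lattice $\LL(G_\Omega)$ is infinite and $G_\Omega$ is not finitely generated as a group.
\end{theorem}

\begin{proof}
We write $K=C(\Omega,\Z)$ additively.

a) For $s\in\Sigma$ let $\delta_s(y)$ be $0$ if $y_0=s$ and $-1$ otherwise. Each $f\in K$ depends only on the word $w=y_{-r}\cdots y_r$ for some $r$; let $f_w$ be its value on $w$. For $N\geq\max f-\min f$ we have
\[
f=\max_w\Bigl(f_w+N\sum_{|i|\leq r}\sigma^i(\delta_{w_i})\Bigr),
\]
where $w$ runs over the words of length $2r+1$ occurring in $\Omega$. So $K$ is generated as a semiring by the constants $\pm1$ and the orbits of the $\delta_s$.

b) The subgroup $K$ is the largest proper member of $\LL(G_\Omega)$, and every element of its least positive coset acts on it as $\sigma$. So $G_\Omega$ determines the pair $(K,\sigma)$. The constant $1$ is the least $f\geq0$ with $K(f)=K$. The interval $[0,1]\subset K$ is the Boolean algebra of clopen subsets of $\Omega$. By Stone duality, $(K,\sigma)$ determines $\Omega$ with its shift. The converse is clear.

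c) The functions vanishing at a given point form a convex $\ell$-subgroup, and distinct points give distinct subgroups. Each of the infinitely many finite orbits $O$ gives a homomorphism $G_\Omega\to\Z$, $ft^n\mapsto\sum_{y\in O}f(y)$, and these homomorphisms are linearly independent.
\end{proof}

\begin{theorem}\label{nonidem}
There is a parasemifield with metabelian multiplicative group that is generated as a semiring by six elements and is not additively idempotent.
\end{theorem}

\begin{proof}
We construct $K$ as a semiring of sequences. Let $\mathcal P=\{f_0,f_1,\dots\}$ be the set of non-zero polynomials with coefficients in $\N_0$ in commuting variables $T_i$, $i\in\Z$. For $f\in\mathcal P$ and $x\in\R_{>0}^{\Z}$, let $f[x]$ be the sequence whose $n$-th term is the value of $f$ at $T_i=x(n+i)$. The sets $R_k=2^k+2^{k+1}\Z$, $k\geq0$, partition $\Z\setminus\{0\}$.

\medskip
{\it 1. A sequence that provides inverses}

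We claim that there are $x\in\R_{>0}^{\Z}$ and $N_k\in\N$ such that
\begin{equation}\label{fixed}
x(n)^{N_k}\prod_{i=0}^{2^{k+1}-1}f_k[x](n+i)=1\qquad\text{for all }k\geq0,\ n\in R_k.
\end{equation}
The product equals $g_k[x](n)$ for some $g_k\in\mathcal P$ independent of $x$. Let $c_k$ be the sum of the coefficients of $g_k$, and take $N_k>2\deg g_k+\log c_k$. For a bounded real sequence $y$ put $\Phi(y)(0)=0$ and
\[
\Phi(y)(n)=-\frac1{N_k}\log g_k[e^y](n)\qquad\text{for }n\in R_k.
\]
As the coefficients are non-negative, $\|y-y'\|_\infty\leq\eta$ implies $g_k[e^y]\leq e^{\eta\deg g_k}g_k[e^{y'}]$. Hence $\|\Phi(y)-\Phi(y')\|_\infty\leq\frac12\|y-y'\|_\infty$. Also $\|\Phi(0)\|_\infty\leq1$. So $\Phi$ is a contraction of $\ell^\infty(\Z)$. If $y$ is its fixed point, then $x=e^y$ satisfies \eqref{fixed}.

\medskip
{\it 2. Local sets}

Let $\theta:\Z\to\{0,1\}$ be the characteristic function of $R_0\cup R_2\cup R_4\cup\cdots$; this is the well-known period-doubling sequence. Call $U\subset\Z$ \emph{local} if, for some $r$, the word $\theta(n-r)\cdots\theta(n+r)$ determines whether $n\in U$. The local sets form a Boolean algebra invariant under translations.

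Each $R_k$ is local. Indeed, by induction we may assume that $2^k\Z=\Z\setminus(R_0\cup\dots\cup R_{k-1})$ is local. For $n\in2^k\Z$ consider the four numbers $n+2^{k+1}i$, $0\leq i\leq3$. If $n\in R_k$, they all lie in $R_k$. Otherwise they include elements of both $R_{k+1}$ and $R_{k+2}$. So $n\in R_k$ if and only if $\theta$ is constant on them.

\medskip
{\it 3. The parasemifield $K$}

Apply the construction $K\rtimes\Z$ to $\R_{>0}$ with the identity automorphism, writing $\omega$ in place of $t$. This gives a commutative parasemifield $L=\{r\omega^j\mid r>0,\ j\in\Z\}$. Let $\sigma$ be the shift $(\sigma y)(n)=y(n+1)$ on the product $L^{\Z}$.

Let $K$ consist of those $y\in L^{\Z}$ for which $\Z$ has a finite partition into local sets, on each of which $y$ agrees with some $\omega^jf[x]$, $j\in\Z$, $f\in\mathcal P$. Taking common refinements, we see that $K$ is a subsemiring, and clearly $\sigma(K)=K$.

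The local sets $R_k+s$, $0\leq s<2^{k+1}$, partition $\Z$. For $n\in R_k+s$, equation \eqref{fixed} gives
\[
f_k[x](n)^{-1}=x(n-s)^{N_k}\prod_{\substack{0\leq i<2^{k+1}\\ i\neq s}}f_k[x](n-s+i).
\]
The right-hand side is $f'[x](n)$ for some $f'\in\mathcal P$ depending only on $k$ and $s$. So $f_k[x]^{-1}\in K$ for all $k$, and hence $K$ is closed under inverses. Thus $K$ is a commutative parasemifield in which $1+1\neq1$.

\medskip
{\it 4. Generators}

For $s=0,1$ let $\delta_s\in K$ take the value $1$ where $\theta(n)=s$ and $\omega^{-1}$ elsewhere. Note that $\delta_0\delta_1=\omega^{-1}$. For a word $w=w_{-r}\cdots w_r$ put
\[
U_w=\{n\mid\theta(n+i)=w_i\text{ for }|i|\leq r\},\qquad\delta_w=\prod_{|i|\leq r}\sigma^i(\delta_{w_i}).
\]
The sequence $\delta_w$ equals $1$ on $U_w$, and its other values are negative powers of $\omega$.

Given $y\in K$, choose $r$ so large that $y$ agrees with some $\omega^{j_w}f_w[x]$ on each non-empty $U_w$. If $N>\max j_w-\min j_w$, then
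\[
y=\sum_w\delta_w^N\,\omega^{j_w}f_w[x],
\]
because at a point of $U_w$ the term indexed by $w$ has a higher power of $\omega$ than all the others. So $K$ is generated as a semiring by the orbits of $x,\omega,\delta_0,\delta_1$, and $K\rtimes\Z$ has the required properties.
\end{proof}

To combine these examples with Theorem \ref{classify}, we use a theorem of Kargapolov and Churkin \cite{KC}, see also Groves \cite{Gr}. If a soluble variety of groups does not contain all metabelian groups, then each group $H$ in it has normal subgroups $H_1\subset H_2$ such that $H_1$ and $H/H_2$ have finite exponent and $H_2/H_1$ is nilpotent.

\begin{corollary}\label{varieties}
Let $\mathfrak V$ be a soluble variety of groups, and let $\mathcal S$ be the class of parasemifields that are finitely generated as semirings and have multiplicative group in $\mathfrak V$. The following are equivalent:

(i) every member of $\mathcal S$ is additively idempotent,

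(ii) every $\ell$-group in $\mathcal S$ is of type $F$ for some labelled forest $F$,

(iii) every member of $\mathcal S$ is finitely generated as a group,

(iv) $\mathfrak V$ does not contain all metabelian groups.
\end{corollary}

\begin{proof}
By Theorems \ref{subshift} and \ref{nonidem}, each of (i)--(iii) implies (iv). Assume (iv), and let $S\in\mathcal S$ be spanned by a finitely generated subgroup $H$. The group $S$ is torsion-free: if $g^n=1$ and $s=1+g+\dots+g^{n-1}$, then $gs=s$, so $g=1$. Hence $H_1=1$. The group $H/H_2$ is finitely generated, soluble and periodic, and so finite. Thus $H$ is finitely generated and virtually nilpotent, and Theorem \ref{classify} b) gives (i)--(iii).
\end{proof}

We do not know whether (iv) implies the other three conditions for varieties that are not soluble.

\end{document}
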